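# A short proof of the Kofman–Lin theorem on the cubical knot complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kofman and Lin proved that a Vassiliev invariant can be nontrivial in the cohomology of their cubical knot complex only if its order is even and equal to the cohomological degree. We deduce this from a single identity, for every oriented 3-manifold and every coefficient group. We prove the converse for the complex $CK_0$ of ordered singular knots, which answers a question of theirs for that complex. We also show that every nonzero polynomial in the Conway coefficients is nontrivial in both $CK_0$ and the based complex $CK_b$. An independent last section shows that their computation $\pi_2(\overline{CK}(\mathbf R^3))=\mathbf Z$ fails for the based complex.

## 1 Introduction

Vassiliev's invariants [13] can be described by resolving the double points of singular knots [1]. The $2^n$ resolutions of a knot with $n$ double points are the vertices of a cube. Fenn, Rourke and Sanderson [5] and Kofman and Lin [7] glued these cubes into complexes, and Matveev and Polyak [10] developed finite type theory in this language. A knot invariant $\phi$ gives a cochain $\phi_n$ in each degree $n$ of the complex $CK$ of [7], and this cochain vanishes on the subcomplex $D$ of degenerate singular knots.

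Kofman and Lin single out the following as their main result [7, Corollary 5.18]: if a rational Vassiliev invariant of order $N$ is nontrivial in $H^n(CK,D)$, then $N=n$ and $n$ is even. They assume that the ambient manifold has $\pi_1=\pi_2=1$. In odd degrees, they work in absolute cohomology and then pass to the pair by its exact sequence. In even degrees, they identify Vassiliev invariants with integrable cocycles, using the Kontsevich integral [9] and a theorem of Kalfagianni [6].

In this paper, we obtain the theorem directly from the identity
$$\delta\phi_n=\begin{cases}\phi_{n+1},& n\text{ even},\\ 0,& n\text{ odd},\end{cases}$$
which holds in the relative cochain complex itself. The alternating sum behind it is not new. It occurs in [7, Lemmas 5.14, 5.15 and 5.17], where the first two lemmas are also credited to [5, Lemma 7.2]. Our observation is that nothing else is needed. The cochains $\phi_n$ already come from a knot invariant, so there is nothing to integrate. The primitive of an odd cochain is already relative, so no exact sequence is involved. The hypotheses on the manifold and on the coefficients then disappear.

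The paper is organized as follows. Section 2 recalls the complexes. Subsection 3.1 contains the whole proof of the main theorem (Theorem 3.3). Subsection 3.2 proves its converse for $CK_0$ (Theorem 3.4), and Subsection 3.3 treats the Conway polynomial (Theorem 3.6). In Section 4, which is not needed for these results, we show that $\pi_2(\overline{CK}_b(\mathbf R^3))$ is not cyclic (Theorem 4.3), contrary to [7, Theorem 3.4]. We do not revisit the other results of [7], on $\pi_1$, on rational cohomology in degrees one and two, and on Hopf algebras. Statement numbers in [7] refer to the arXiv version.

## 2 The knot complexes $CK(M^3)$

Let $M^3$ be an oriented 3-manifold. An *$n$-singular knot* is a directed circle immersed in $M^3$ with $n$ transverse double points and no other singularities, taken up to rigid vertex isotopy. Following [7], we number the double points in two ways.

- In $X_n^0$, each knot carries an arbitrary numbering of its double points by $1,\dots,n$.
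- In $X_n^b$, each knot carries a base point away from the double points. These are numbered in the order in which they are first met from the base point.

Write $X_n$ for either set. For $K\in X_n$, let $d_i^\pm K\in X_{n-1}$ be the positive and negative resolutions of the $i$-th double point, with the other double points kept in order. Take one cube $[-1,1]^n$ for each $K\in X_n$, and glue its face $x_i=\pm1$ to the cube of $d_i^\pm K$. The resulting complexes are $CK_0$ and $CK_b$, and $CK$ stands for either one. The cellular boundary is
$$\partial K=\sum_{i=1}^n(-1)^{i+1}d_iK,\qquad d_i=d_i^+-d_i^-. \tag{1}$$

**Definition 2.1.** A singular knot $K$ is *degenerate* if $d_iK=0$ for some $i$.

If $d_iK=0$, then the $i$-th term of (1) vanishes, and the faces in the other terms are again degenerate. So the degenerate knots span a chain subcomplex $D$. A cochain in $C^n(CK,D)$ is a function on $X_n$ that vanishes on degenerate knots.

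## 3 Vassiliev invariants as cohomology classes

### 3.1 The main theorem

Let $\phi$ be a knot invariant with values in an abelian group $G$.

**Definition 3.1.** For $K\in X_n$, put
$$\phi_n(K)=\sum_{\varepsilon\in\{\pm1\}^n}\varepsilon_1\cdots\varepsilon_n\,\phi(K_\varepsilon),$$
where $K_\varepsilon$ is the knot obtained by resolving the $i$-th double point with sign $\varepsilon_i$ for every $i$. We say that $\phi$ is a *Vassiliev invariant of order $N$* if $\phi_N\ne0$ and $\phi_{N+1}=0$.

Summing over $\varepsilon_i$ first gives the skein relation
$$\phi_{n+1}(K)=\phi_n(d_iK)\qquad\text{for all }K\in X_{n+1}\text{ and all }i. \tag{2}$$
In particular $\phi_n=0$ implies $\phi_{n+1}=0$, so the order is unique. Also, every $\phi_n$ vanishes on degenerate knots, so $\phi_n\in C^n(CK,D;G)$. We call $\phi$ *nontrivial in $H^n$* if $\phi_n$ is a cocycle and not a coboundary.

**Lemma 3.2.** *If $n$ is even then $\delta\phi_n=\phi_{n+1}$. If $n$ is odd then $\delta\phi_n=0$.*

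*Proof:* By (1) and (2), for $K\in X_{n+1}$,
$$\delta\phi_n(K)=\sum_{i=1}^{n+1}(-1)^{i+1}\phi_n(d_iK)=\Big(\sum_{i=1}^{n+1}(-1)^{i+1}\Big)\phi_{n+1}(K).\qquad\square$$

**Theorem 3.3.** *Let $M^3$ be any oriented 3-manifold, and let $\phi$ be any $G$-valued invariant of knots in $M^3$. If $\phi$ is nontrivial in $H^n(CK,D;G)$ or in $H^n(CK;G)$, then $n$ is even and $\phi$ is a Vassiliev invariant of order $n$.*

*Proof:* If $n$ were odd, then $\phi_n=\delta\phi_{n-1}$ would be the coboundary of a relative cochain. So $n$ is even, and $\phi_{n+1}=\delta\phi_n=0$ because $\phi_n$ is a cocycle. Finally, $\phi_n\neq0$ because it is not a coboundary. $\square$

The result of Kofman and Lin is the case in which $G=\mathbf Q$, $\pi_1(M^3)=\pi_2(M^3)=1$, and $\phi$ is assumed to have finite order.

### 3.2 The converse for $CK_0$

From now on, invariants are rational. Kofman and Lin ask whether every invariant of even order $n$ is nontrivial in $H^n(CK,D)$ [7, Question 5.19]. It is enough to find a cycle on which $\phi_n$ is nonzero. Then $\phi_n$ is not a coboundary, either absolute or relative.

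Yasuhara found such cycles for some invariants by making the terms of (1) cancel in consecutive pairs [7, Theorem 5.20]. His cancellation comes from an isotopy. In $CK_0$ we can get it by renumbering instead, and this works for every singular knot.

**Theorem 3.4.** *In any oriented 3-manifold, a rational Vassiliev invariant $\phi$ of even order $n$ is nontrivial in $H^n(CK_0)$ and in $H^n(CK_0,D)$.*

*Proof:* By Lemma 3.2, $\phi_n$ is a cocycle. Write $n=2k$, and choose $K\in X_n^0$ with $\phi_n(K)\neq0$. Let $\rho_j$ interchange the labels $2j-1$ and $2j$, and put
$$Z=(1+\rho_1)\cdots(1+\rho_k)K.$$
The $\rho_j$ are commuting involutions, so $\rho_jZ=Z$. We also have $d_{2j-1}=d_{2j}\rho_j$, since both sides resolve the same double point and leave the others in the same order. Hence $d_{2j-1}Z=d_{2j}Z$ for all $j$, and $\partial Z=0$. As $\phi_n$ ignores the numbering, $\phi_n(Z)=2^k\phi_n(K)\ne0$. $\square$

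Let $\mathbb V_n$ be the space of rational invariants of order at most $n$, with $\mathbb V_{-1}=0$. Theorems 3.3 and 3.4 give a complete answer for $CK_0$.

**Corollary 3.5.** *The map $\mathbb V_n/\mathbb V_{n-1}\to H^n(CK_0,D;\mathbf Q)$, $\phi\mapsto[\phi_n]$, is injective for even $n$ and zero for odd $n$.*

### 3.3 The Conway polynomial

Let $\nabla_K(z)=1+\sum_{j\geq1}c_{2j}(K)z^{2j}$ be the Conway polynomial of a knot in $\mathbf R^3$, and write $v_2=c_2$. We use two standard facts [1]: $c_{2j}\in\mathbb V_{2j}$, and $\mathbb V_p\cdot\mathbb V_q\subset\mathbb V_{p+q}$.

The nontriviality of $c_{2k}$ and of $v_2^k$ is shown in [7, Corollary 5.21 and Example 5.22], the former by means of the Conway weight system [2]. We treat all polynomials in the $c_{2j}$ at once. We use Yasuhara's pairing, together with the idea of Dean [4] and Trapp [12] of evaluating Vassiliev invariants on twisted 2-braids.

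**Theorem 3.6.** *Every nonzero polynomial $\phi$ in $c_2,c_4,\dots$ has even order $n$. It is nontrivial in $H^n(CK(\mathbf R^3))$ and in $H^n(CK(\mathbf R^3),D)$, for both $CK_b$ and $CK_0$.*

*Proof:* Define invariants $p_j$, additive under connected sum, by
$$\log\nabla_K\big(2\sinh(h/2)\big)=\sum_{j\ge1}p_j(K)h^{2j}.$$
Give $c_{2j}$ and $p_j$ weight $2j$. Then $p_j-c_{2j}$ is a polynomial of weight at most $2j$ in the earlier Conway coefficients. So $p_j\in\mathbb V_{2j}$, and $\phi=f(p_1,p_2,\dots)$ for a nonzero polynomial $f$. Let $n=2k$ be the weighted degree of $f$. Then $\phi\in\mathbb V_n$, and only $p_1,\dots,p_k$ occur in $f$. It remains to find a cycle on which $\phi_n$ is nonzero.

For odd $m$, the $(2,m)$ torus knot $T_m$ has
$$\nabla_{T_m}\big(2\sinh(h/2)\big)=\frac{\cosh(mh/2)}{\cosh(h/2)}.$$
Hence $p_j(T_m)=b_j(m^{2j}-1)$, where $\log\cosh(h/2)=\sum b_jh^{2j}$. No $b_j$ vanishes, since $\cosh(h/2)=\prod_{l\ge0}\big(1+h^2/((2l+1)\pi)^2\big)$. Therefore
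$$P(m_1,\dots,m_k)=\phi(T_{m_1}\#\cdots\#T_{m_k})$$
is a polynomial in $m_1^2,\dots,m_k^2$. Its degree in the $m_r$ is exactly $n$, because the first $k$ power sums of $k$ variables are algebraically independent. Choose a term $a\,m_1^{n_1}\cdots m_k^{n_k}$ of $P$ of degree $n$ with $a\ne0$. Every $n_r$ is even.

Let $\sigma$ and $\tau$ be the positive and the singular crossing on two braid strands. Close one strand of each braid $\sigma\tau^{n_r}$, and join the resulting long knots end to end. This gives a based $n$-singular knot $K$, in which the double points of each braid are numbered consecutively. Since $\sigma\tau=\tau\sigma$, the face $d_i^\pm K$ depends only on the sign and on the braid containing the $i$-th double point. Each braid has an even number of double points, so $\partial K=0$. This holds in $CK_b$, and also in $CK_0$ after forgetting the base point.

The value $\phi_n(K)$ is obtained by applying the difference operator $g(m)\mapsto g(m+1)-g(m-1)$ to $P$, $n_r$ times in the variable $m_r$, and evaluating at $(1,\dots,1)$. Every other term of $P$ has exponent less than $n_r$ in some $m_r$, and is killed. Thus $\phi_n(K)=2^n\,n_1!\cdots n_k!\,a\neq0$. $\square$

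**Example 3.7.** Let $T$ be the closure of $\sigma\tau^2$. Its resolutions are one trefoil and three unknots, so the skein extension of $\nabla$ takes the value $z^2$ on $T$. The connected sum of $k$ copies of $T$ is a cycle on which $c_{2k}$ equals $1$ and $v_2^k$ equals $k!$. This cycle alone covers the two cases treated in [7].

We leave the general case of the converse open for the based complex.

**Question 3.8.** Does Theorem 3.4 hold for $CK_b$?

## 4 The group $\pi_2(\overline{CK}_b(\mathbf R^3))$

The complex $\overline{CK}$ of [7] is obtained from $CK$ by capping each degenerate edge with a disc and attaching a 3-cell for each degenerate square. The cellular boundary of such a 3-cell involves only that square and caps. Hence a 2-cocycle on $CK$ that vanishes on degenerate squares extends to $\overline{CK}$, with value zero on the caps. One such cocycle is given by $v_2$. We construct a second one on $CK_b(\mathbf R^3)$, with values in $\mathbf Z/2$. The ingredients are equivariant linking numbers, as in Kojima and Yamasaki [8], and a real version of the Steinberg symbol construction [11].

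### 4.1 The matrix of a based singular knot

Let $K\in X_n^b(\mathbf R^3)$, and let $J\subset S^3$ be its all-negative resolution. At the $i$-th double point, take the *crossing circle* $\gamma_i$. It bounds a small disc that the two strands cross in opposite directions. Orient $\gamma_i$ so that the strand met first from the base point crosses the disc positively. This local picture is determined by the ordered pair of tangent vectors. It is therefore preserved by based isotopies and by resolving other double points.

Let $\mu_i$ and $\lambda_i$ be the meridian and zero-framed longitude of $\gamma_i$. Put $\nu_i=\mu_i\pm\lambda_i$, with the sign for which Dehn filling along $\nu_i$ makes the crossing positive.

Let $W$ be the exterior of $J\cup\gamma_1\cup\dots\cup\gamma_n$, and take the infinite cyclic cover given by linking number with $J$. Choose a lift of the boundary torus of each $\gamma_i$. The exterior of $J$ is acyclic over $\mathbf Q(t)$, so the lifted $\mu_i$ form a basis of $H=H_1(W;\mathbf Q(t))$. Define a matrix $A=A(K)$ by
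$$\nu_i=\sum_jA_{ij}\mu_j.$$
Changing the lifts conjugates $A$ by a diagonal matrix of powers of $t$.

Write $A\setminus k$ for $A$ with its $k$-th row and column deleted. Write $A/k$ for the Schur complement, whose entries are $A_{ij}-A_{ik}A_{kj}/A_{kk}$ for $i,j\ne k$. Let $\Delta$ be the Alexander polynomial, normalized by $\Delta(1)=1$.

**Lemma 4.1.**

(a) *For every $k$ we have $A_{kk}\ne0$, $A(d_k^-K)=A\setminus k$ and $A(d_k^+K)=A/k$.*

(b) *If $n=1$, then $A=t^m\Delta_{K_+}/\Delta_{K_-}$ for some integer $m$.*

*Proof:* (a) Filling $W$ along $\mu_k$ or $\nu_k$ gives the corresponding exterior for $d_k^-K$ or $d_k^+K$, with the same curves $\mu_i,\nu_i$ for $i\ne k$. It replaces $H$ by $H/\langle\mu_k\rangle$ or $H/\langle\nu_k\rangle$. The $\mu_i$ with $i\ne k$ form a basis of both quotients. So $A_{kk}\neq0$, and eliminating $\mu_k$ gives the two formulas.

(b) The module $N=H_1(W;\mathbf Q[t^{\pm1}])$ has rank one. Its quotients by $\mu$ and $\nu$ are the rational Alexander modules of $K_-$ and $K_+$. Let $\bar x$ denote the image of $x$ in $N/\mathrm{Tors}\,N\cong\mathbf Q[t^{\pm1}]$. When $\bar x\neq 0$, the order of $N/\langle x\rangle$ is $\bar x$ times the order of $\mathrm{Tors}\,N$. Hence
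$$A=\bar\nu/\bar\mu=q\,t^m\Delta_{K_+}/\Delta_{K_-}\qquad\text{for some }q\in\mathbf Q^*.$$
The curve $\lambda$ is null-homologous in $W$, so its lift lies in $(t-1)N$ by the Wang sequence. Thus $\bar\nu(1)=\bar\mu(1)$. This value is nonzero because $\bar\mu$ divides $\Delta_{K_-}$. So $A(1)=1$ and $q=1$. $\square$

Call a matrix *regular* if all its principal minors are nonzero. By (a) and induction, $A(K)$ is regular. We now set $t$ equal to a fixed transcendental real number greater than $3$. Then $A(K)$ is a regular real matrix, defined up to conjugation by positive diagonal matrices.

### 4.2 A cocycle modulo 2

**Lemma 4.2.** *There is a locally constant function $w$, from regular real $2\times2$ matrices to $\mathbf Z/2$, with the following properties.*

(a) *Suppose that $\det A$ and $A_{11}A_{22}$ have the same sign. Then $w(A)=1$ if and only if $A_{11}$ and $A_{22}$ are both negative.*

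(b) *For every regular real $3\times3$ matrix $A$,*
$$\sum_{k=1}^3\big(w(A\setminus k)+w(A/k)\big)=0.$$

*Proof:* We work in the double covering group of $GL_n(\mathbf R)$ that extends $\mathrm{Pin}(n)\to O(n)$. These covers are compatible with coordinate inclusions. The Clifford generators $e_i$ lift the coordinate reflections and anticommute. The groups of unipotent triangular matrices and of positive diagonal matrices are contractible, so they have canonical lifts, which we denote by hats. For $p\ne0$, let $g_i(p)$ be the canonical lift of $\mathrm{diag}(1,\dots,|p|,\dots,1)$, with $|p|$ in place $i$, multiplied by $e_i$ if $p<0$.

Let $A$ be regular. Gaussian elimination in the order $i_1,\dots,i_n$ gives a unique factorization $A=L\,\mathrm{diag}(p_1,\dots,p_n)\,U$, where $L$ and $U$ are unipotent and lower and upper triangular for that order. So each order defines a lift of $A$, continuous in $A$:
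$$\hat A_{i_1\dots i_n}=\hat L\,g_{i_1}(p_{i_1})\cdots g_{i_n}(p_{i_n})\,\hat U.$$
For $n=2$, define $w$ by $\hat A_{12}=(-1)^{w(A)}\hat A_{21}$. This function is locally constant.

(a) The matrix stays regular as we shrink its off-diagonal entries linearly to zero. For a diagonal matrix, $w=1$ exactly when $g_1(A_{11})$ and $g_2(A_{22})$ anticommute, that is, when both entries are negative.

(b) Let $\{i,j,k\}=\{1,2,3\}$. The element $g_k(p)$ commutes with the lift of any unipotent triangular matrix in the $ij$-block, since their commutator lies in $\{\pm1\}$ and that subgroup is connected. Block elimination therefore gives
$$\hat A_{kij}=\hat L'\,g_k(A_{kk})\,\widehat{(A/k)}_{ij}\,\hat U',\qquad \hat A_{ijk}=\hat L''\,\widehat{(A\setminus k)}_{ij}\,g_k(p)\,\hat U'',$$
where $p=\det A/\det(A\setminus k)$. The unipotent matrices $L',U',L'',U''$ do not depend on the order of $i$ and $j$. So exchanging the last two indices multiplies the lift by $(-1)^{w(A/k)}$, where $k$ is the first index. Exchanging the first two multiplies it by $(-1)^{w(A\setminus k)}$, where $k$ is the last index. In the hexagon
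$$123\to213\to231\to321\to312\to132\to123,$$
each of the six signs occurs once, so their product is $1$. $\square$

For $K\in X_2^b$, put $w(K)=w(A(K))$. This is well defined, because $w$ is locally constant and the positive diagonal matrices form a connected group. By Lemmas 4.1(a) and 4.2(b), it is a cocycle on $CK_b(\mathbf R^3)$.

This cocycle vanishes on degenerate squares. Suppose, say, that $d_1K=0$. Then the two edges in the first direction have isotopic endpoints. Their matrices are $A_{11}$ and $\det A/A_{22}$, and both are positive by Lemma 4.1(b). Lemma 4.2(a) now gives $w(K)=0$.

**Theorem 4.3.** *The group $\pi_2(\overline{CK}_b(\mathbf R^3))$ maps onto $\mathbf Z\oplus\mathbf Z/2$. In particular, it is not $\mathbf Z$.*

*Proof:* The complex is connected, and evaluating the cocycles $v_2$ and $w$ gives a homomorphism $\pi_2\to\mathbf Z\oplus\mathbf Z/2$. If $K\in X_2^b$ satisfies $d_1^\pm K=d_2^\pm K$, then the boundary of its square is folded along the diagonal, so $K$ defines a map of $S^2$. One such knot is the knot $T$ of Example 3.7, and $v_2(T)=1$.

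For another, let $F$ be a long 1-singular knot whose resolutions are the unknot and the figure-eight knot, and let $K=F\#F$. After either double point is resolved, we can shrink the remaining copy of $F$ and slide it along the nonsingular summand. Hence $d_1^\pm K=d_2^\pm K$. Since $v_2$ is additive under connected sum, $v_2(K)=0$.

Along each edge of this square, the Alexander polynomial is multiplied or divided by $3-t-t^{-1}$, which is negative. By Lemma 4.1, the numbers $A_{11}$, $A_{22}$ and $\det A/A_{22}$ are all negative. So $w(K)=1$ by Lemma 4.2(a). The images of $T$ and $K$ generate $\mathbf Z\oplus\mathbf Z/2$. $\square$

**Remark 4.4.** The argument for [7, Theorem 3.4] begins by realizing a sphere in $\overline{CK}$ as a family of maps $S^1\to\mathbf R^3$ parametrized by $S^2$. Noncontractible loops in the space of knots can obstruct this step. Our example was suggested by the loop that exchanges two equal connected summands (see Budney [3]). The cocycle $w$ uses the base point and has coefficients in $\mathbf Z/2$. It therefore does not decide the corresponding statement for $CK_0$, or the rational statement that $v_2$ spans $H^2(CK,D)$.
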